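\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\G}{\mathfrak G}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cav}{\mathrm{Cav}}
\newcommand{\tv}{\mathrm{TV}}

\begin{document}
\title[Repeated games with metric spaces of states]{Repeated games of incomplete information with metric spaces of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to R.~Aumann and M.~Maschler, the value of an $N$-stage zero-sum game with incomplete information on one side and finitely many states differs from its limit by $O(N^{-1/2})$. For countably many states, F.~Sandomirskiy expressed the slowest exponent of convergence through the tails of the prior $\rho$. He asked how the regularity of payoffs affects the rate when the state space is uncountable.

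We answer this question for payoffs that are Lipschitz in the state with respect to a general metric. For every $\rho$ and $N$, the largest error term equals, up to absolute constants, $N^{-1/2}$ times a truncated Fernique functional of $\rho$. A single game attains the Aumann--Maschler bound within a factor $2$, which is optimal, and attains it asymptotically whenever the untruncated functional is finite. We also show that anomalously slow convergence is impossible if the uninformed player has two actions.
\end{abstract}
\maketitle

\section{Introduction}
In a repeated game $\Gamma_N(\rho)$ with incomplete information on one side, a state $k\in K$ is drawn from a prior $\rho$ and shown to Player~1 only. The players then play $N$ rounds of a zero-sum game that depends on $k$. For finite $K$, R.~Aumann and M.~Maschler \cite{AM} identified the limit of the values. They bounded the deviation from it, called the error term $\err[\Gamma_N(\rho)]$, by a multiple of $\Psi_N(\rho)/N$, where $\Psi_N(\rho)$ is the maximal variation of a martingale of beliefs starting at $\rho$. This gives the rate $N^{-1/2}$, which S.~Zamir \cite{Z} showed to be optimal. A.~Neyman \cite{N} extended the rate to priors of finite entropy.

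F.~Sandomirskiy \cite{S} treated all priors on a countable set. His main theorem says that the growth exponent $\alpha_\Psi$ of the maximal variation and the worst exponent $\alpha_\cG$ of the error term satisfy
\begin{equation}\label{eq:S}
\alpha_\Psi(\rho)=\alpha_\cG(\rho)+1=\tfrac12+\varepsilon^*(\rho),
\end{equation}
where $\varepsilon^*(\rho)$ is the infimum of the $\varepsilon\in[0,\frac12]$ for which the series $\sum_k\rho(\{k\})\ln^{1/2-\varepsilon}(1/\rho(\{k\}))$ converges. This theory does not distinguish close states from distant ones, and for a non-atomic prior it gives no convergence at all. The problem of finding the slowest rate under regularity assumptions on the payoffs is posed in \cite[Section~7]{S}. There it is pointed out that upper estimates can be obtained from the variation in the Kantorovich metric, following F.~Gensbittel \cite{G16}.

In this paper the payoffs are $1$-Lipschitz in the state with respect to a pseudometric $d$, and the variation is measured in the corresponding Kantorovich norm. Let $B(k,r)$ be the closed ball, and put $\ell=\ell(k,r)=\ln(1/\rho(B(k,r)))$. Our central result is
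\begin{equation}\label{eq:main}
\sup_\Gamma\err[\Gamma_N(\rho)]\asymp\frac{\Psi_N(\rho)}N\asymp\frac1{\sqrt N}\int_K\int_0^\infty\min\{\ell,\sqrt\ell,\sqrt N\}\,dr\,d\rho(k).
\end{equation}
The constants are absolute: they do not depend on the space, the prior or the horizon. No compactness or separability of $d$ is assumed. Identity \eqref{eq:S} follows by taking the discrete metric and passing to exponents.

We then examine how far the constants can be removed. The first comparison in \eqref{eq:main} holds with a factor $2$, and this is optimal. In the $N^{-1/2}$ regime it becomes an asymptotic equality, and the normalized quantities converge. In the second comparison, no expression in the masses of balls can be asymptotically exact in general. Finally, we prove a bound that is uniform over all state spaces and priors when Player~2 has finitely many actions.

The untruncated integral of $\sqrt\ell$ is Fernique's functional from the theory of majorizing measures \cite{F,T}, and we borrow the methods of that theory. Our upper bound is a chaining argument. Our lower bound follows the pattern of Talagrand's growth condition, with Neyman's block construction in place of Sudakov's inequality. For Gaussian processes, a two-sided estimate with a prescribed law of the index is due to J.~Liu \cite{L}. Here the metric need not be Hilbertian and the increments are bounded, which produces the truncation. Related prior-free results in online learning are the regret exponents for Lipschitz experts \cite{KSU} and the sequential majorizing measures of \cite{BDR}.

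\section{Repeated games with incomplete information: main definitions}
A game is a $4$-tuple $\Gamma=(K,I,J,A)$. The set of states $K$ and the action set $J$ of Player~2 are Polish, the action set $I$ of Player~1 is countable, and $A^k_{ij}$ is a bounded Borel payoff function. In $\Gamma_N(\rho)$, Player~1 learns $k\sim\rho$. At each stage $n\le N$ the players simultaneously choose actions $i_n,j_n$, which then become public. Player~1 maximizes $\frac1N\E\sum_nA^k_{i_nj_n}$, and Player~2 minimizes it.

We write $\val[\Gamma_N(\rho)]$ for the maxmin over behavioral strategies. It is the value whenever the value exists, as is assumed in \cite{S}. Let $\Delta(\cdot)$ denote the set of probability measures, and let $\langle f,\rho\rangle=\int f\,d\rho$. Put
\[
u(\rho)=\sup_{x\in\Delta(I)}\inf_{j\in J}\sum_ix_i\langle A_{ij},\rho\rangle,\qquad
\err[\Gamma_N(\rho)]=\val[\Gamma_N(\rho)]-\cav[u](\rho),
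\]
where $\cav[u]$ is the least concave majorant of $u$.

A pseudometric $d$ on $K$ is \emph{admissible} if it is bounded and
\[
d(k,k')=\sup_m|g_m(k)-g_m(k')|
\]
for a sequence of Borel functions $g_m$. Examples are all bounded continuous pseudometrics, the discrete metric $d_\tv(k,k')=2\cdot\mathbf 1_{k\ne k'}$, and the pseudometric $\sup_{i,j}|A^k_{ij}-A^{k'}_{ij}|$ of any game with countable action sets. In particular, every game considered in \cite{S} has its own admissible pseudometric.

Fix an admissible $d$. Let $\Lip$ be the set of Borel functions that are $1$-Lipschitz for $d$, and let $\cG(K,d)$ be the class of games with $A_{ij}\in\Lip$ for all $i,j$. Let $\Lip_0\subset\Lip$ be the countable family generated from the $g_m$ by maxima, minima, addition of rational constants, and rational combinations $\sum c_sf_s$ with $\sum|c_s|\le1$.

\begin{lemma}\label{lm:dense}
For each $\nu\in\Delta(K)$, the family $\Lip_0$ is dense in $\Lip$ in $L^1(\nu)$.
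\end{lemma}
\begin{proof}
Let $f\in\Lip$. By Lusin's theorem, $f$ and all $g_m$ are continuous on a compact set of measure close to $1$. At any two points, $f$ can be approximated by $ag_m+b$ with rational $a,b$ and $|a|\le1$. By the lattice form of the Stone--Weierstrass theorem, $f$ is a uniform limit on this compact set of elements of $\Lip_0$. Since $d$ is bounded, the approximations are uniformly bounded on $K$.
\end{proof}

Below, $c$ and $C$ are positive absolute constants unless stated otherwise. We write
\[
\bar d(k)=\int d(k,k')\,d\rho(k'),\qquad D=\langle\bar d,\rho\rangle .
\]

\subsection{The maximal variation and its role}
Set $\|\mu-\mu'\|_d=\sup_{f\in\Lip}\langle f,\mu-\mu'\rangle$. By Lemma~\ref{lm:dense}, the supremum may be taken over $\Lip_0$. The maximal variation is
\[
\Psi_N(\rho)=\sup\E\sum_{n=1}^N\|\mu_n-\mu_{n-1}\|_d,
\]
where the supremum is over $\Delta(K)$-valued martingales with $\mu_0=\rho$. For $d=d_\tv$ this is the quantity studied in \cite{N,S}. The classical estimate keeps its form and its proof.

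\begin{theorem}[R.~Aumann and M.~Maschler]\label{th:AM}
If $\Gamma\in\cG(K,d)$, then
\[
0\le\err[\Gamma_N(\rho)]\le\min\{\Psi_N(\rho)/N,\ D\}.
\]
\end{theorem}
\begin{proof}
The lower bound is the splitting lemma of \cite{AM}. For the upper bound, fix a strategy of Player~1 and $\eta>0$. Let $\mu_{n-1}$ and $x_n$ be the conditional laws of $k$ and $i_n$ given the history. Player~2 chooses $j_n$ with $\sum_ix_n(i)\langle A_{ij_n},\mu_{n-1}\rangle\le u(\mu_{n-1})+\eta$. Only countably many histories occur, so this defines a strategy. We have
\[
\E A^k_{i_nj_n}=\E\langle A_{i_nj_n},\mu_n\rangle\le\E u(\mu_{n-1})+\eta+\E\|\mu_n-\mu_{n-1}\|_d
\]
and $\E u(\mu_{n-1})\le\cav[u](\rho)$. To obtain the bound $D$, let Player~2 use $\rho$ in place of $\mu_{n-1}$, and note that $A^k_{ij}\le\langle A_{ij},\rho\rangle+\bar d(k)$.
\end{proof}

We will use a dual description of $\Psi_N$, in the spirit of B.~De~Meyer \cite{DM}. A \emph{scheme} for $\rho$ consists of a filtration $(\F_n)_{n=0}^N$ with trivial $\F_0$, a random state $k\sim\rho$, and $\F_n$-measurable random functions $f_n\in\Lip$, $1\le n\le N$, each taking finitely many values. Put
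\[
\bar f_n=\E(f_n\mid\F_{n-1}),\qquad S=\sum_{n=1}^N(f_n-\bar f_n).
\]
The \emph{gain} of the scheme is $\E S(k)$. The scheme is \emph{symmetric} if $f_n$ and $-f_n$ have the same conditional law given $\F_{n-1}$ for each $n$; then $\bar f_n=0$. Let $\Psi^s_N(\rho)$ be the supremum of the gains of symmetric schemes.

\begin{lemma}\label{lm:scheme}
The supremum of the gains of all schemes is $\Psi_N(\rho)$. Neither this supremum nor $\Psi^s_N(\rho)$ changes if we require $f_n\in\Lip_0$.
\end{lemma}
\begin{proof}
If $\mu_n$ is the conditional law of $k$ given $\F_n$, then
\[
\E(f_n(k)-\bar f_n(k))=\E\langle f_n,\mu_n-\mu_{n-1}\rangle.
\]
So the gain is at most $\Psi_N(\rho)$. Conversely, given a martingale, draw $k$ from $\mu_N$ and let $f_n\in\Lip_0$ almost attain $\|\mu_n-\mu_{n-1}\|_d$. Replacing $f_n$ by $0$ on an event of small probability leaves finitely many values.

For the last assertion, replace each value $f$ by an element of $\Lip_0$ that is close to it in $L^1(\rho)$, choosing opposite elements for opposite values.
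\end{proof}

\begin{remark}\label{rem:lift}
A $1$-Lipschitz function $f$ on a finite set $T\subset K$ extends to the function
\[
\tfrac12\min_{t\in T}\big(f(t)+d(\cdot,t)\big)+\tfrac12\max_{t\in T}\big(f(t)-d(\cdot,t)\big)\in\Lip .
\]
This extension is odd in $f$, so it preserves symmetry. In particular, if $\pi:K\to T$ is Borel, a symmetric scheme on $T$ for $\pi_*\rho$ can be \emph{lifted} to a symmetric scheme for $\rho$: extend the functions, and draw $k$ from $\rho$ conditionally on $\pi(k)$ being the old state.
\end{remark}

\section{The results}
\subsection{Arbitrary action sets}
For $1\le N\le\infty$ and $0\le\varepsilon<\frac12$, define
\[
F_N(\rho)=\int_K\int_0^\infty\min\{\ell,\sqrt\ell,\sqrt N\}\,dr\,d\rho(k),\qquad
Z_\varepsilon(\rho)=\int_K\int_0^\infty\ell^{\frac12-\varepsilon}\,dr\,d\rho(k).
\]
The value $\ell(k,r)=\infty$ is allowed.

\begin{theorem}\label{th:var}
For every admissible $d$, every $\rho\in\Delta(K)$ and every $N\in\mathbb N$,
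\[
c\sqrt N\,F_N(\rho)\le\Psi_N^s(\rho)\le\Psi_N(\rho)\le C\sqrt N\,F_N(\rho).
\]
\end{theorem}

The two bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The next theorem reverses the inequality of Aumann and Maschler. The game constructed in \cite{S} for the discrete metric does so for the variation of dyadic martingales.

\begin{theorem}\label{th:game}
For every admissible $d$ there is a game $\G\in\cG(K,d)$ with $u\equiv0$ such that, for all $\rho$ and $N$,
\[
\err[\G_N(\rho)]\ge\frac{\Psi_N(\rho)}{2N}.
\]
The factor $2$ cannot be replaced by a smaller absolute constant, even if the game is allowed to depend on $\rho$ and $N$.
\end{theorem}

Together these theorems give \eqref{eq:main}. To recover the form \eqref{eq:S}, put
\[
\alpha_\Psi(\rho)=\limsup_{N\to\infty}\frac{\ln\Psi_N(\rho)}{\ln N},\qquad
\alpha_\cG(\rho)=\sup_{\Gamma\in\cG(K,d)}\limsup_{N\to\infty}\frac{\ln\err[\Gamma_N(\rho)]}{\ln N}.
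\]
Let $\varepsilon^*(\rho)$ be the infimum of the $\varepsilon\in[0,\frac12)$ with $Z_\varepsilon(\rho)<\infty$, or $\frac12$ if there are none.

\begin{corollary}\label{cor}
If $D>0$, then \eqref{eq:S} holds for every admissible $d$. The error term tends to zero for all $\Gamma\in\cG(K,d)$ if and only if, for $\rho$-almost every $k$, all balls of positive radius around $k$ have positive mass.
\end{corollary}
\begin{proof}
We have $0<F_1\le F_N\le N^\varepsilon Z_\varepsilon$. Conversely, suppose $F_N=O(N^\gamma)$ with $0\le\gamma<\frac12$. Then the set $\{\ell\ge N\}$ has $d\rho\,dr$-measure $O(N^{\gamma-1/2})$. The set $\{\ell>0\}$ has finite measure, so $Z_\varepsilon<\infty$ for $\varepsilon>\gamma$. Thus the growth exponent of $F_N$ is $\varepsilon^*$. Finally, $F_N/\sqrt N$ tends to the measure of $\{\ell=\infty\}$.
\end{proof}

When the rate is $N^{-1/2}$, the factor $2$ disappears in the limit.

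\begin{theorem}\label{th:limit}
For every admissible $d$ and every $\rho$, the following limits exist in $[0,\infty]$, and
\[
\lim_{N\to\infty}\frac{\Psi_N(\rho)}{\sqrt N}=\lim_{N\to\infty}\sqrt N\,\err[\G_N(\rho)]\asymp F_\infty(\rho).
\]
They are finite if and only if $Z_0(\rho)<\infty$.
\end{theorem}

For two states, such limits were computed by J.-F.~Mertens and S.~Zamir \cite{MZ76,MZ77}. For finite $K$, limit theorems for maximal variations are due to F.~Gensbittel \cite{G13}. Theorems~\ref{th:game} and~\ref{th:limit} are proved in Sections~\ref{sec:game} and~\ref{sec:limit}.

\begin{remark}[Discrete metric]
For $d=d_\tv$ and $\ell_k=\ln(1/\rho(\{k\}))$, we obtain
\[
\Psi_N(\rho)\asymp\sqrt N\int\min\{\ell_k,\sqrt{\ell_k},\sqrt N\}\,d\rho(k).
\]
Contrary to a guess in \cite{S}, the upper limits in the definitions of the exponents cannot be replaced by lower limits. Take $N_1=3$ and integers $N_{i+1}\ge\exp(N_i^i)$. Spread a mass proportional to $1/\ln N_i$ uniformly over the $i$-th of a sequence of disjoint sets of sizes $\lceil e^{N_i}\rceil$. Then $F_N\asymp\sum_i\sqrt{\min(N,N_i)}/\ln N_i$. Hence $\Psi_N=N^{1-o(1)}$ along $N=N_i$, while $\Psi_N=N^{1/2+o(1)}$ along $N=N_i^i$.
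\end{remark}

\begin{remark}[The state is a random path]
Let $K=C[0,1]$ and $d(k,k')=\min(1,\|k-k'\|_\infty)$, and let $\rho$ be the law of fractional Brownian motion with Hurst index $H$. The largest error term is of order
\[
N^{-1/2}\ \ (H>\tfrac12),\qquad N^{-1/2}\ln N\ \ (H=\tfrac12),\qquad N^{-H}\ \ (H<\tfrac12).
\]
To see this we use standard Gaussian estimates (see \cite{LS}). For $r<1$ we have $\varphi(r):=\ell(0,r)\asymp r^{-1/H}$, with constants depending on $H$. Anderson's inequality gives $\ell(k,r)\ge\varphi(r)$. If $k$ lies within $r$ of a Cameron--Martin element of norm $t$, then $\ell(k,2r)\le\varphi(r)+t^2/2$. By Borell's isoperimetric inequality, the least such $t$ has mean $O(\sqrt{\varphi(r)})$. Hence $F_N$ is of order $\int_0^1\min(r^{-1/(2H)},\sqrt N)\,dr$.
\end{remark}

\subsection{Finitely many actions of Player~2}
As noted in \cite{S}, an estimate announced by A.~Neyman \cite{N} rules out anomalous exponents when both action sets are finite. A restriction on Player~2 alone already makes the convergence uniform.

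\begin{theorem}\label{th:finite}
If $\#J=m<\infty$, then for all $K$, $I$, $\rho$ and $N$,
\[
\err[\Gamma_N(\rho)]\le C_m\|A\|_\infty N^{-1/m},
\]
where $C_m$ depends only on $m$.
\end{theorem}

For $m=2$ this is the rate $N^{-1/2}$, which is optimal by Zamir's example \cite{Z}. The proof is in Subsection~\ref{sub:finite}.

\section{The maximal variation: upper bounds}\label{sec:upper}
If $D=0$, then $\rho$ is concentrated on a set of diameter zero, and both $\Psi_N$ and $F_N$ vanish. In Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:limit} we assume $D>0$.

\subsection{Radii and nets}
Define $L$ by $4^L\le N<4^{L+1}$. For $j\ge0$ put
\[
r_j(k)=\min\{r\ge0:\rho(B(k,r))\ge e^{-4^j}\},\qquad R_j=\langle r_j,\rho\rangle .
\]
The radii $r_j$ are nonincreasing in $j$, and $\ell(k,r)>4^j$ exactly when $r<r_j(k)$. Integrating the relation
\[
\min\{\ell,\sqrt\ell,\sqrt N\}\asymp1-e^{-\ell}+\sum_{j=0}^L2^j\mathbf 1_{\ell>4^j},
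\]
we obtain
\begin{equation}\label{eq:discr}
F_N(\rho)\asymp D+\sum_{j=0}^L2^jR_j.
\end{equation}
We also have
\begin{equation}\label{eq:radii}
r_j(k)\le2\bar d(k),\qquad \bar d(k)\le r_j(k)+e^{4^j}D .
\end{equation}
The first estimate is Markov's inequality. For the second, note that $\bar d$ is $1$-Lipschitz and that its average over $B(k,r_j(k))$ is at most $e^{4^j}D$.

\begin{lemma}\label{lm:net}
For each $j$ there is a set $T_j\subset K$ with $\#T_j\le e^{4^j}$ and
\[
d(k,T_j)\le2r_j(k)+4^{-j}D\qquad\text{for all }k.
\]
If $K$ is finite, the term $4^{-j}D$ can be omitted.
\end{lemma}
\begin{proof}
Select balls $B(t,r_j(t))$ one at a time. Among the balls disjoint from those already selected, take one whose radius is within $4^{-j}D$ of the infimum; for finite $K$, take the minimum. The process stops after at most $e^{4^j}$ steps. Let $T_j$ be the set of centers. The first selected ball that meets $B(k,r_j(k))$ has radius at most $r_j(k)+4^{-j}D$, or at most $r_j(k)$ in the finite case.
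\end{proof}

Let $\pi_j:K\to T_j$ be a Borel nearest-point map.

\subsection{Chaining}
\begin{proposition}\label{pr:upper}
Every scheme has gain at most $C\sqrt NF_N(\rho)$. If $F_\infty(\rho)<\infty$, there is a sequence $\eta_j\to0$ such that, for $N\ge4^j$, every scheme satisfies
\begin{equation}\label{eq:tail}
\E|S(k)-S(\pi_jk)|\le\eta_j\sqrt N.
\end{equation}
\end{proposition}
\begin{proof}
For fixed $t,t'\in K$ we have $\E S(t)=0$ and $|S(t)-S(t')|\le2Nd(t,t')$. The Azuma--Hoeffding inequality gives
\[
\P\big(|S(t)-S(t')|>\lambda\sqrt Nd(t,t')\big)\le2e^{-\lambda^2/2}.
\]
Fix $k_0$ with $\bar d(k_0)\le D$, and put $U_j=\{k_0\}\cup T_0\cup\dots\cup T_j$. Then $\#U_j\le2e^{4^j}$. Let $\Omega_j$ be the event that
\[
|S(t)-S(t')|\le4\cdot2^j\sqrt Nd(t,t')\qquad\text{for all }t,t'\in U_j.
\]
Its complement has probability at most $8e^{-6\cdot4^j}$, and is empty for $j>L$. Let $\tau$ be the least $j\ge0$ such that $\Omega_i$ holds for all $i\ge j$. Then $\tau\le L+1$, and $\P(\tau=j)\le8e^{-6\cdot4^{j-1}}$ for $j\ge1$.

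Suppose $\tau\le j\le L+1$ and $t\in U_j$. Moving along the chain $k,\pi_{L+1}k,\dots,\pi_jk,t$, and using the deterministic bound for the first link, we get
\begin{equation}\label{eq:chain}
|S(k)-S(t)|\le C\sqrt N\Big(\sum_{i=j}^{L+1}2^id(k,T_i)+2^jd(k,t)\Big).
\end{equation}

Take $j=\tau$ and $t=k_0$. By Lemma~\ref{lm:net} and \eqref{eq:discr}, the expectation of the sum is at most $CF_N$. Further, $d(k,k_0)\le\bar d(k)+D$ and $\E2^\tau\le C$. By \eqref{eq:radii},
\[
\E\,2^\tau\bar d(k)\le D+\sum_{j=1}^{L+1}2^j\big(R_{j-1}+e^{4^{j-1}}D\,\P(\tau=j)\big)\le CF_N.
\]
Since $\E S(k_0)=0$, the first assertion follows.

For the second, apply \eqref{eq:chain} at the level $\max(j,\tau)$ with $t=\pi_jk$. This gives \eqref{eq:tail} with
\[
\eta_j=C\sum_{i\ge j}2^i\big(R_i+4^{-i}D\big)+C\,\mathrm{diam}(K)\sum_{i>j}2^ie^{-6\cdot4^{i-1}}.
\]
If $F_\infty<\infty$, then $\eta_j\to0$ by \eqref{eq:discr}.
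\end{proof}

By Lemma~\ref{lm:scheme}, this proves the upper bounds in Theorem~\ref{th:var}.

\section{The maximal variation: lower bounds}\label{sec:lower}
Until Subsection~\ref{sub:general}, the set $K$ is finite and $\rho$ has full support. Fix $N$. For a finite measure $\nu$, put $\Phi(\nu)=\nu(K)\Psi^s_N(\nu/\nu(K))$, with $\Phi(0)=0$. The function $\Phi$ is nonnegative. It is also superadditive, because a scheme may pick one summand at random, include this choice in $\F_1$, and follow a scheme for that summand.

\subsection{Three constructions}
The first lemma is a version of the block construction in \cite{N}.

\begin{lemma}\label{lm:signs}
Let $1\le b\le N$ be an integer. There are independent symmetric random vectors $\xi_1,\dots,\xi_N\in\{\pm1\}^{2^b}$ and a uniformly distributed index $s^*$ such that, for every index $s$,
\[
\E\Big(\sum_n\xi_n(s)\Bigm|s^*=s\Big)\ge\tfrac12\sqrt{Nb}.
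\]
\end{lemma}
\begin{proof}
Let $\epsilon_1,\dots,\epsilon_N$ be independent fair signs. Divide the stages into $b$ blocks, each of length at least $N/(2b)$. Index the coordinates by $s\in\{\pm1\}^b$, and put $\xi_n(s)=\epsilon_ns_l$ for $n$ in block $l$. Let $s^*_l$ be the sign of the sum of the $\epsilon_n$ over block $l$, with a coin toss in case of zero. Now apply Khinchin's inequality $\E|\epsilon_1+\dots+\epsilon_n|\ge\sqrt{n/2}$ to each block.
\end{proof}

The next lemma will absorb the exceptional sets in the main construction. It is what makes the constants independent of the prior.

\begin{lemma}\label{lm:rare}
If $E_j\subset K$ and $\rho(E_j)\le2\exp(-4^{j-2})$ for $0\le j\le L$, then
\[
\sqrt N\Big(D+\sum_{j=0}^L2^j\int_{E_j}\bar d\,d\rho\Big)\le C\Phi(\rho).
\]
\end{lemma}
\begin{proof}
Draw two independent points $x_1,x_2$ from $\rho$. Independently of them, apply Lemma~\ref{lm:signs} with $b=1$. Put $f_n(x_s)=\frac12d(x_1,x_2)\xi_n(s)$, extend $f_n$ by Remark~\ref{rem:lift}, and let $k=x_{s^*}$. This scheme shows that $\Phi(\rho)\ge\frac14\sqrt ND$.

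Now take $f_n=\epsilon_n\bar d$. Couple $k$ with the signs so that $\bar d(k)$ and $X=\sum_n\epsilon_n$ are nondecreasing functions of one uniform random variable. The gain is
\[
\int_0^\infty\E\big(X\mathbf 1_{\bar d(k)>t}\big)\,dt.
\]
The event $\{\bar d(k)>t\}$ has probability $p(t)=\rho(\bar d>t)$ and carries the largest values of $X$. So the integrand is nonnegative. By Lemma~\ref{lm:signs}, it is at least $\frac12p(t)\sqrt{Nb}$ whenever $p(t)\le2^{-b}$ and $1\le b\le N$. Since $p(t)\le\frac12$ for $t\ge2D$, we obtain
\[
\Phi(\rho)\ge c\sqrt N\int_{2D}^\infty p(t)\sqrt{\min\{N,\ln(1/p(t))\}}\,dt .
\]
It remains to combine the inequality
\[
\int_{E_j}\bar d\,d\rho\le2D\rho(E_j)+\int_{2D}^\infty\min\{p(t),\rho(E_j)\}\,dt
\]
with the elementary bound
\[
\sum_{j=0}^L2^j\min\{p,2e^{-4^{j-2}}\}\le Cp\sqrt{\min\{N,\ln(1/p)\}},\qquad 0<p\le\tfrac12.
\]
The latter follows by splitting the sum where $4^{j-2}$ exceeds $2\ln(1/p)$.
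\end{proof}

The third lemma shows that gains made at different scales during the same $N$ stages can be added.

\begin{lemma}\label{lm:glue}
Let $a>0$, and let $1\le b\le N$ be an integer. Suppose that the support of $\nu$ is partitioned into cells $W$ of diameter at most $a$, and that $\nu(B(x,6a))\le4^{-b}\nu(K)$ for all $x$ in the support. Then
\[
\Phi(\nu)\ge\sum_W\Phi(\nu|_W)+\tfrac14a\sqrt{Nb}\,\nu(K).
\]
\end{lemma}
\begin{proof}
Assume $\nu(K)=1$. For each cell $W$, fix a point $x_W\in W$ and an almost optimal symmetric scheme for $\nu|_W/\nu(W)$. Subtracting $f_n(x_W)$ from $f_n$ changes neither the symmetry nor the gain. So we may assume that $|f_n|\le a$ on $W$.

Draw $m=2^b$ independent cells $W_1,\dots,W_m$, each with probabilities $\nu(W)$. Let $E$ be the event that their pairwise distances are at least $4a$. A cell at distance less than $4a$ from $W$ lies in $B(x_W,6a)$. Therefore
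\[
\P(E)\ge1-\tbinom m24^{-b}\ge\tfrac12.
\]
Given the cells, run their schemes $(k^s,(f^s_n)_n)$ independently. Take $(\xi_n)$ and $s^*$ from Lemma~\ref{lm:signs}, independently of everything else.

Outside $E$, follow the scheme of $W_1$. On $E$, put
\[
f_n=f^s_n+a\xi_n(s)\ \ \text{on }W_s,\qquad k=k^{s^*}.
\]
On the union of the cells we have $|f_n|\le2a$, so $f_n$ is $1$-Lipschitz there. Extend it by Remark~\ref{rem:lift}.

Let $\F_n$, $n\ge1$, be generated by the cells, the first $n$ stages of their schemes, and $\xi_1,\dots,\xi_n$. Given the cells, $f_n$ is an odd function of the conditionally symmetric vector $(f_n^1,\dots,f_n^m,\xi_n)$. So the new scheme is symmetric.

The event $E$ is invariant under permutations of the cells, and $s^*$ is independent of the cells and their schemes. Hence the cell that supplies $k$ has the same law as $W_1$, and $k\sim\nu$. The gain equals the $\nu$-average of the gains of the cells plus $a\,\P(E)\,\E\sum_n\xi_n(s^*)$.
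\end{proof}

\subsection{Finite sets of states}
\begin{proposition}\label{pr:lower}
If $K$ is finite, then $\Phi(\rho)\ge c\sqrt NF_N(\rho)$.
\end{proposition}
\begin{proof}
Let $9\le j\le L$. When $r_j(k)>0$, let $a_j(k)$ be the integer power of $2$ with $r_j(k)/16\le a_j(k)<r_j(k)/8$. Call $k$ \emph{$j$-regular} if
\begin{enumerate}
\item[(i)] $4^{-j}D\le r_j(k)\le2\exp(4^{j-2})D$, and
\item[(ii)] either $j+9>L$ or $4r_{j+7}(k)\le a_j(k)$.
\end{enumerate}
The \emph{$j$-type} of a $j$-regular point is $a_j(k)$. All other points form one further type. By (i), there are at most $4^j$ types.

Fix a residue modulo $9$, and let $j$ run through the levels in $[9,L]$ with this residue. We define nested partitions, starting from $\cP_j=\{K\}$ at the first level. Split the cells of $\cP_j$ by $j$-type to obtain $\cP'_j$. If $j+9\le L$, split the cells of $\cP_j'$ by the value of $\pi_{j+7}$ to obtain $\cP_{j+9}$. Otherwise let $\cP_{j+9}$ be the partition into points. By induction, for $j\le L$,
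\[
\#\cP_j\le\exp(2\cdot4^{j-2}),\qquad\#\cP_j'\le\exp(3\cdot4^{j-2}).
\]
Call $W\in\cP_j'$ \emph{heavy} if $\rho(W)\ge\exp(-4^{j-1})$. The other cells have total mass at most $\exp(-4^{j-2})$. Let $H_j$ be the union of the heavy cells that consist of $j$-regular points.

Consider such a cell $W$, of type $a$. By (ii) and Lemma~\ref{lm:net}, its subcells in $\cP_{j+9}$ have diameter at most $a$. For $x\in W$ we have $6a<r_j(x)$, so
\[
\rho(B(x,6a))\le e^{-4^j}\le4^{-b}\rho(W),\qquad\text{where } b=4^{j-1}\le N.
\]
Apply Lemma~\ref{lm:glue} to these cells, and superadditivity to all others. This gives
\[
\sum_{W\in\cP_j}\Phi(\rho|_W)-\sum_{W\in\cP_{j+9}}\Phi(\rho|_W)\ge2^{-7}\sqrt N\,2^j\int_{H_j}r_j\,d\rho.
\]
The left sides telescope. Summing also over the nine residues, we get
\begin{equation}\label{eq:good}
\sqrt N\sum_{j=9}^L2^j\int_{H_j}r_j\,d\rho\le9\cdot2^7\,\Phi(\rho).
\end{equation}

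Let $E_j$ be the union of the non-heavy cells of $\cP_j'$ and the set where $r_j>2\exp(4^{j-2})D$. By \eqref{eq:radii} and Markov's inequality, $\rho(E_j)\le2\exp(-4^{j-2})$. If $k\notin H_j\cup E_j$, then either $r_j(k)<4^{-j}D$, or $j+9\le L$ and $r_j(k)<64r_{j+7}(k)$. Also $R_j\le2D$ for $j<9$. Hence $\Sigma=\sum_{j=0}^L2^jR_j$ satisfies
\[
\Sigma\le CD+\frac{64}{2^7}\,\Sigma+2\sum_{j=9}^L2^j\int_{E_j}\bar d\,d\rho+\sum_{j=9}^L2^j\int_{H_j}r_j\,d\rho .
\]
Move $\Sigma/2$ to the left and use Lemma~\ref{lm:rare} and \eqref{eq:good}. We obtain $\sqrt N(D+\Sigma)\le C\Phi(\rho)$, which is the claim by \eqref{eq:discr}.
\end{proof}

\subsection{General sets of states}\label{sub:general}
\begin{proof}[Proof of the lower bound in Theorem~\ref{th:var}]
The pseudometrics
\[
d_M(k,k')=\max_{m\le M}|g_m(k)-g_m(k')|
\]
increase to $d$, and their closed balls decrease to those of $d$. So their functionals $F_N$ increase to that of $d$. A scheme for $d_M$ is also a scheme for $d$. We may therefore assume that $d$ is totally bounded.

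Let $\pi$ be a Borel map from $K$ to a finite subset of $K$ with $d(k,\pi k)\le\eta$ for all $k$, and let $\rho'=\pi_*\rho$. Since $\rho'(B(\pi k,r))\le\rho(B(k,r+2\eta))$, we have
\[
F_N(\rho')\ge F_N(\rho)-2\eta\sqrt N.
\]
Lifting (Remark~\ref{rem:lift}) gives $\Psi_N^s(\rho)\ge\Psi^s_N(\rho')-N\eta$. Apply Proposition~\ref{pr:lower} on the support of $\rho'$, and let $\eta\to0$.
\end{proof}

\section{Behavior of the error term}\label{sec:game}
\subsection{The game $\G$ and its properties}
Player~1 chooses a function, and Player~2 guesses the state:
\[
I=\Lip_0,\qquad J=K,\qquad A^k_{f,j}=f(k)-f(j).
\]
This is a game of prediction with Lipschitz experts. Payoffs of the same difference form are used for lower bounds on approachability in \cite{RST}.

Clearly $\G\in\cG(K,d)$. We have $u\equiv0$, because Player~1 can choose $f=0$, and the supremum of a function is at least its mean under $\rho$.

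\begin{proposition}\label{pr:game}
$N\,\err[\G_N(\rho)]\ge\max\{\Psi^s_N(\rho),\ \frac12\Psi_N(\rho)\}$.
\end{proposition}
\begin{proof}
Consider $k\sim\rho$ and adapted random functions $h_n\in\Lip_0$, taking finitely many values, with $\|\E(h_n\mid\F_{n-1})\|_\infty\le\eta$. Player~1 can draw $(h_1,\dots,h_N)$ from its conditional law given $k$ and play it regardless of the opponent. The action $j_n$ depends only on $h_1,\dots,h_{n-1}$ and on independent randomness, so $\E h_n(j_n)\le\eta$. Thus Player~1 guarantees the total payoff $\E\sum_nh_n(k)-N\eta$.

Now take a scheme with values in $\Lip_0$ (Lemma~\ref{lm:scheme}). If it is symmetric, use $h_n=f_n$. In general, use $h_n=(f_n-\tilde f_n)/2$. Here $\tilde f_n$ is a rational convex combination of the values of $f_n$, obtained by rounding their conditional probabilities given $\F_{n-1}$ so that $\|\tilde f_n-\bar f_n\|_\infty\le\eta$. This guarantees half of the gain, up to $2N\eta$.
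\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Only the optimality of the factor remains. Let $\rho$ be uniform on $K=\{1,\dots,m\}\times[0,1]$. Let distinct points be at distance $2$ if they lie in the same component, and at distance $1$ otherwise. This metric is admissible: use the functions equal to $1$ on a rational interval of one component, $-1$ on the rest of that component, and $0$ elsewhere.

By Theorem~\ref{th:AM}, every game in $\cG(K,d)$ has error term at most $D=1+1/m$. On the other hand, consider the martingale that first reveals the component and then reveals one base-$q$ digit of the second coordinate per stage. Its variation is at least $2(N-1)(1-1/q)$. Hence $\Psi_N(\rho)\ge2(N-1)$. Let $m,N\to\infty$.
\end{proof}

\begin{remark}\label{rem:balls}
Take $m=2$ in this example and interchange the distances $1$ and $2$. The new metric is admissible, and the masses of all balls are unchanged. A $1$-Lipschitz function is now the sum of a $[0,1]$-valued function and a function that is constant on the components, with a jump of at most $2$. A $[0,1]$-valued martingale has variation at most $\sqrt N/2$. So the new metric has $\Psi_N\le N+\sqrt N$, whereas the old one has $\Psi_N\ge2(N-1)$. Thus the masses of balls cannot determine $\Psi_N$ to within a factor smaller than $2$.
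\end{remark}

\begin{remark}
For countable $K$, include all the functions $d(\cdot,t)$ among the $g_m$. Then $\G$ has countable action sets, and its repeated and non-revealing versions have values. So it belongs to the class used in \cite{S}, and Corollary~\ref{cor} contains the main theorem of that paper.

Indeed, the upper and lower values are Lipschitz in $\rho$ for the total variation norm, so we may assume that $\rho$ has finite support $T$. Replacing $f$ by $\max_{t\in T}(f(t)-d(\cdot,t))$ keeps $f$ on $T$ and does not increase it elsewhere, which can only help Player~1. For such actions the payoff is a Lipschitz function of the bounded finite-dimensional vectors $(f(t)-f(t'))_{t,t'\in T}$ and $(d(j,t))_{t\in T}$. Rounding these vectors to rational grids approximates the game uniformly by finite games.
\end{remark}

\subsection{Finitely many actions of Player~2}\label{sub:finite}
The strategy below combines a fixed point on a triangulation, as in deterministic calibration \cite{KF}, with a cancellation rule similar to that of \cite{ACRS}.

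\begin{proof}[Proof of Theorem~\ref{th:finite}]
Let $\|A\|_\infty=1$. We first reduce to a finite game. There are finitely many sequences $(j_1,\dots,j_N)$. So any strategy of Player~1 stays in some finite subset of $I$ with probability close to $1$, uniformly over the strategies of Player~2. Restricting $I$ does not increase $u$, so we may assume that $I$ is finite.

Next, partition $K$ into finitely many sets on which all $A_{ij}$ are almost constant, discard the null sets, and replace the payoffs by their conditional means. The value changes arbitrarily little, and $\cav[u](\rho)$ does not increase. Thus we may assume that $K$ is finite and $\rho$ has full support.

Choose $\beta\in\R^K$ with $\langle\beta,\rho\rangle=\cav[u](\rho)$ and $\langle\beta,q\rangle\ge u(q)$ for all $q\in\Delta(K)$. Note that $\beta_k\ge-1$. For $x\in\R_+^I$ and $y\in\Delta(J)$, put
\[
a^k(x,y)=\sum_{i,j}x_iy_j(A^k_{ij}-\beta_k).
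\]
With $|\cdot|$ the $\ell_1$-norm, we have
\[
a^k(x,y)\le2|x|,\qquad |a^k(x,y)-a^k(x,y')|\le|x|\,|y-y'|.
\]
For each $x$ and $q$ we have $\min_y\sum_kq_ka^k(x,y)\le0$. By the minimax theorem, the convex set
\[
Y(x)=\{y:a^k(x,y)\le0\text{ for all }k\}
\]
is nonempty.

Triangulate $\Delta(J)$ with mesh $\delta\le C_mN^{-1/m}$ and at most $C_mN^{1-1/m}$ vertices. At each vertex $v$, Player~2 stores a vector $x_v\in\R_+^I$ with $|x_v|\le1$. Initially all these vectors are zero. At each stage he plays the mixed action $v$ for some vertex with $x_v=0$. After observing $i_n$, he sets $x_v$ equal to the unit mass at $i_n$.

If no such vertex is available, he first creates one as follows. Let $\lambda_v(y)$ be the barycentric coordinates of $y$ in the triangulation, and put $x(y)=\sum_v\lambda_v(y)x_v$. By Kakutani's theorem there is a point $y\in Y(x(y))$. With $t=1/\max_v\lambda_v(y)$, he removes $t\lambda_v(y)x_v$ from each $x_v$. This empties at least one vertex. For every $k$, the removed part satisfies
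\[
\sum_va^k\big(t\lambda_v(y)x_v,v\big)\le t\,a^k(x(y),y)+\delta t|x(y)|\le\delta t|x(y)|,
\]
and $t|x(y)|$ is the removed mass.

The total mass ever stored is $N$, and at most one unit remains at each vertex. Hence the mixed actions $y_n$ of Player~2 satisfy
\[
\sum_{n=1}^N\Big(\sum_jy_n(j)A^k_{i_nj}-\beta_k\Big)\le\delta N+2C_mN^{1-1/m}
\]
for every $k$ and every sequence $(i_n)$. Take expectations and divide by $N$.
\end{proof}

\section{Convergence after normalization}\label{sec:limit}
We first compare general and symmetric schemes on a finite space. The smoothing argument is the one used by N.~Krylov \cite{K} for Peng's central limit theorem.

\begin{lemma}\label{lm:clt}
If $K$ is finite and $\rho$ has full support, then
\[
\limsup_{N\to\infty}\frac{\Psi_N(\rho)}{\sqrt N}\le\liminf_{M\to\infty}\frac{\Psi^s_M(\rho)}{\sqrt M}.
\]
\end{lemma}
\begin{proof}
In this proof the constants may depend on $(K,d)$. Fix $k_0\in K$. We may use only functions from the compact set $\Lip_*=\{f\in\Lip:f(k_0)=0\}$, since subtracting $f_n(k_0)$ does not change gains. For $\phi:\R^K\to\R$, define
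\begin{align*}
P\phi(x)&=\sup\E\,\phi\big(x+(f-\E f)/\sqrt N\big),\\
Q\phi(x)&=\max_{f\in\Lip_*}\tfrac12\big[\phi(x+f/\sqrt M)+\phi(x-f/\sqrt M)\big],
\end{align*}
where the supremum is over random $f\in\Lip_*$ with finitely many values. Both operators are monotone and commute with adding constants. Let $U(x)=\max_kx_k$.

By backward induction, every $N$-stage scheme satisfies
\[
\E S(k)/\sqrt N+\langle x,\rho\rangle\le\E U(x+S/\sqrt N)\le P^NU(x).
\]
The maximizers in the definition of $Q^MU(x)$ form a symmetric scheme, in which $k$ is a maximal coordinate at the end. If $\rho'$ is the law of this $k$, then
\[
Q^MU(x)\le\Psi^s_M(\rho')/\sqrt M+\langle x,\rho'\rangle.
\]
The function $\Psi_M^s/\sqrt M$ is concave. Choose $-x$ to be its supergradient at $\rho$. Then $\rho'$ may be replaced by $\rho$ in the last inequality, and therefore
\begin{equation}\label{eq:dual}
\frac{\Psi_N(\rho)}{\sqrt N}-\frac{\Psi^s_M(\rho)}{\sqrt M}\le\sup_x\big(P^NU(x)-Q^MU(x)\big).
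\end{equation}

Put $v(t,x)=Q^{\lfloor Mt\rfloor}U(x)$ for $t\ge0$. This function is convex in $x$ and $1$-Lipschitz for the supremum norm. Convexity and orthogonality of martingale increments give $0\le Q^nU-U\le C\sqrt{n/M}$. Hence
\[
|v(t,x)-v(t',x)|\le C\sqrt{|t-t'|+1/M}.
\]
Fix $\eta\in(0,1)$, and let $M\ge\eta^{-2}$. Take a smooth probability density $\zeta$ with compact support in $(0,1)\times\R^K$, and set
\[
w(t,x)=\int v(t+\eta^2s,x+\eta y)\,\zeta(s,y)\,ds\,dy.
\]
Then $|w-v|\le C\eta$, and $w$ is convex in $x$. Its derivatives of orders $1,2,3$ are bounded by a constant $C_\eta$ that does not depend on $M$.

Averaging the identity $v(t+1/M,\cdot)=Qv(t,\cdot)$ gives $w(t+1/M,\cdot)\ge Qw(t,\cdot)$. Let $H$ be the Hessian of $w$ in $x$. By Taylor's formula,
\[
\partial_tw\ge\tfrac12\max_{f\in\Lip_*}f^{\top}Hf-C_\eta M^{-1/2}.
\]
Since $H$ is positive semidefinite, $\E(f-\E f)^\top H(f-\E f)\le\E f^\top Hf$. A second application of Taylor's formula yields
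\[
Pw(t,\cdot)\le w(t+1/N,\cdot)+C_\eta N^{-1}\big(M^{-1/2}+N^{-1/2}\big).
\]
Iterating $N$ times, we see that the right side of \eqref{eq:dual} is at most
\[
C\eta+C_\eta(M^{-1/2}+N^{-1/2}).
\]
Let $M,N\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Theorem~\ref{th:AM} and Proposition~\ref{pr:game} give
\[
\Psi_N^s(\rho)\le N\,\err[\G_N(\rho)]\le\Psi_N(\rho).
\]
Also $F_N\uparrow F_\infty$, and $F_\infty<\infty$ is equivalent to $Z_0<\infty$ because $d$ is bounded. If $F_\infty=\infty$, both limits are infinite by Theorem~\ref{th:var}.

Let $F_\infty<\infty$. Regard $\rho_j=(\pi_j)_*\rho$ as a prior on its finite support. Replacing $k$ by $\pi_jk$ turns a scheme for $\rho$ into a scheme for $\rho_j$. Conversely, a symmetric scheme for $\rho_j$ can be lifted to one for $\rho$. By \eqref{eq:tail}, for $N\ge4^j$,
\[
\Psi_N(\rho)\le\Psi_N(\rho_j)+\eta_j\sqrt N,\qquad\Psi^s_N(\rho)\ge\Psi^s_N(\rho_j)-\eta_j\sqrt N.
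\]
Lemma~\ref{lm:clt} now gives
\[
\limsup_{N\to\infty}\frac{\Psi_N(\rho)}{\sqrt N}\le\liminf_{N\to\infty}\frac{\Psi^s_N(\rho)}{\sqrt N}+2\eta_j.
\]
Let $j\to\infty$. The two limits in the theorem exist and coincide, and their order of magnitude is given by Theorem~\ref{th:var}.
\end{proof}

\section{Concluding remarks}
Formula \eqref{eq:main} determines the order of the largest error term for every prior, every horizon and every admissible pseudometric. Remark~\ref{rem:balls} shows that exact asymptotics must in general involve finer geometry than the masses of balls. We have no explicit expression for the limit in Theorem~\ref{th:limit}. That theorem concerns the extremal game, and we make no claim about convergence for other games in $\cG(K,d)$.

Theorem~\ref{th:finite} is sharp for two actions of Player~2. For $m\ge3$ actions it places the worst rate between $N^{-1/2}$ and $N^{-1/m}$, and we have not closed this gap. It would be interesting to know whether anomalous exponents always require infinitely many actions of the uninformed player.

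\begin{thebibliography}{99}
\bibitem{ACRS} Arunachaleswaran ER, Collina N, Roth A, Shi M (2025) An elementary predictor obtaining $2\sqrt T+1$ distance to calibration. Proc ACM-SIAM Symposium on Discrete Algorithms

\bibitem{AM} Aumann R, Maschler M (1995) Repeated games with incomplete information. MIT Press, Cambridge

\bibitem{BDR} Block A, Dagan Y, Rakhlin A (2021) Majorizing measures, sequential complexities, and online learning. arXiv:2102.01729

\bibitem{DM} De Meyer B (1998) The maximal variation of a bounded martingale and the central limit theorem. Ann Inst H Poincar\'e Probab Statist 34:49--59

\bibitem{F} Fernique X (1975) R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes. Lecture Notes in Math 480:1--96

\bibitem{G13} Gensbittel F (2013) Covariance control problems over martingales with fixed terminal distribution arising from game theory. SIAM J Control Optim 51:1152--1185

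\bibitem{G16} Gensbittel F (2016) Continuous-time limit of dynamic games with incomplete information and a more informed player. Int J Game Theory 45:321--352

\bibitem{KF} Kakade S, Foster D (2008) Deterministic calibration and Nash equilibrium. J Comput System Sci 74:115--130

\bibitem{KSU} Kleinberg R, Slivkins A, Upfal E (2019) Bandits and experts in metric spaces. J ACM 66(4); arXiv:1312.1277

\bibitem{K} Krylov NV (2020) On Shige Peng's central limit theorem. Stochastic Process Appl 130:1426--1434

\bibitem{LS} Li WV, Shao Q-M (2001) Gaussian processes: inequalities, small ball probabilities and applications. Handbook of Statistics 19:533--597

\bibitem{L} Liu J (2025) Simple and sharp generalization bounds via lifting. arXiv:2508.18682

\bibitem{MZ76} Mertens J-F, Zamir S (1976) The normal distribution and repeated games. Int J Game Theory 5:187--197

\bibitem{MZ77} Mertens J-F, Zamir S (1977) The maximal variation of a bounded martingale. Israel J Math 27:252--276

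\bibitem{N} Neyman A (2013) The maximal variation of martingales of probabilities and repeated games with incomplete information. J Theor Probab 26:557--567

\bibitem{RST} Rakhlin A, Sridharan K, Tewari A (2011) Online learning: beyond regret. arXiv:1011.3168

\bibitem{S} Sandomirskiy F (2014) Repeated games of incomplete information with large sets of states. Int J Game Theory 43:767--789; arXiv:1205.6791

\bibitem{T} Talagrand M (2021) Upper and lower bounds for stochastic processes, 2nd edn. Springer

\bibitem{Z} Zamir S (1971) On the relation between finitely and infinitely repeated games with incomplete information. Int J Game Theory 1:179--198
\end{thebibliography}
\end{document}
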